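\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{coro}[defn]{Corollary}
\newtheorem{rk}[defn]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}

\title[Unique continuation for conical Ricci expanders]{A short proof of unique continuation at infinity for conical Ricci expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deruelle proved that two expanding gradient Ricci solitons with the same asymptotic cone are isometric near infinity if their obstruction tensor vanishes and the cone has small Ricci curvature. We deduce this theorem, without the smallness assumption, from one monotonicity formula on the level sets of the potential function.
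\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the data that determine a conical Ricci expander near infinity. An expanding gradient Ricci soliton, or expander, is a triple $(M^n,g,\nabla f)$ with
$$\nabla^2f=\Ric(g)+\frac g2 .$$
We add a constant to $f$ so that $|\nabla f|^2+R=f$, where $R$ is the scalar curvature. The weighted laplacian is $\Delta_f:=\Delta+\nabla_{\nabla f}$.

\begin{defn}\label{def-ac}
Let $(X,g_X)$ be a closed Riemannian manifold and $g_C:=dr^2+r^2g_X$. An expander is asymptotically conical, with cone $(C(X),g_C)$, if the complement of a compact set is identified with $\{r>r_0\}\subset C(X)$ in such a way that
$$f=\frac{r^2}{4},\qquad |\nabla^{g_C,j}(g-g_C)|_{g_C}=O(r^{-2-j})\quad\text{for all } j\geq0.$$
The chart is adapted if its radial lines are the gradient lines of $f$.
\end{defn}

This is the setting of \cite{Der}. The rate above is the generic one, and it includes the exponential rate of the asymptotically Ricci flat case. An adapted chart is obtained by following the flow of $\nabla f/|\nabla f|^2$ \cite{Der-Asy}. As in \cite[Section 5]{Der}, two expanders with isometric cones are always compared in such charts, composed with the given isometry of the cones. Their metrics then live on the same end of $C(X)$ and have the same potential function.

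The cone alone does not determine the expander: see \cite{Ang-Kno}. The additional datum introduced in \cite{Der} is the following.

\begin{defn}\label{def-obs}
The obstruction tensor of two expanders with isometric asymptotic cones is
$$\mathfrak{Ric}(g_2-g_1):=\lim_{r\to+\infty}r^{n-2}e^{r^2/4}\big(\Ric(g_2)-\Ric(g_1)\big)\big|_{\{r\}\times X},$$
when this limit exists.
\end{defn}

Write $T^\top$ for the part of a tensor $T$ that is tangent to the level sets of $r$. Our main result is the following.

\begin{theo}\label{main}
Let $(M_i^n,g_i,\nabla^{g_i}f_i)_{i=1,2}$ be asymptotically conical expanders with isometric cones. Assume that, in adapted charts,
\begin{equation}\label{hyp}
\lim_{r\to+\infty}r^{n-2}e^{r^2/4}\sup_{\{r\}\times X}\big|(\Ric(g_2)-\Ric(g_1))^\top\big|_{g_C}=0 .
\end{equation}
Then $g_1=g_2$ for $r$ large. In particular, the two expanders are isometric outside compact sets if their obstruction tensor vanishes.
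\end{theo}

This contains the main theorem of \cite{Der} (Theorem 1.3 there), which also assumes that the Ricci curvature of the cone is small. Condition \eqref{hyp} follows from $\mathfrak{Ric}(g_2-g_1)=0$ whether the restriction in definition \ref{def-obs} keeps the normal components or not, and it asks for no convergence of derivatives.

When the cone is Ricci flat, the Ricci curvature at infinity of an expander is defined in \cite{Der} as the limit of $f^{n/2-1}e^f\Ric(g)$. Hence \cite[Theorem 1.7]{Der} is a special case:

\begin{coro}
Two expanders with the same Ricci flat asymptotic cone and the same Ricci curvature at infinity are isometric outside compact sets.
\end{coro}

The same argument gives \cite[Theorem 1.9]{Der}, again without curvature conditions on the cone. Results of this linear type are also in \cite{Ber,Khan}.

\begin{theo}\label{eigen}
Let $T$ be a smooth tensor on a connected asymptotically conical expander, and let $\kappa\in\mathbb R$. Assume
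$$\Delta_fT+\kappa T=V_1\ast T+V_2\ast\nabla T,\qquad T=o\big(f^{\kappa-n/2}e^{-f}\big),$$
where $V_1=O(f^{-1})$ and $V_2=O(f^{-3/2})$ are smooth and $\ast$ denotes a combination of contractions. Then $T\equiv0$.
\end{theo}

We know of two earlier approaches. The proof in \cite{Der} combines a regularity theory at infinity, Carleman inequalities, weighted estimates of second derivatives, and a continuity argument on the decay exponent. Deruelle and Schulze \cite{Der-Sch} later removed the smallness assumption, in a gauge where the two soliton vector fields agree. They adapt Bernstein's frequency functions \cite{Ber} to a system for the metric and its Bianchi one-form, and then improve the decay of the frequency by iteration.

None of these steps is needed here. To see the idea, set $s=f$ and $w=s(\Ric(g_2)-\Ric(g_1))$. Up to error terms, $w$ solves
$$w''+bw'=D^*Dw,\qquad b=1+\frac ms,\qquad m=\frac n2-2,$$
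where $D$ is a rescaled derivative along the level sets. For $\alpha\geq1$, let $q=\alpha s^{-5/4}$ and let $\lambda>b$ solve $\lambda(\lambda-b)=q$. Then
$$\|w'+\lambda w\|^2+q\|w\|^2-\|Dw\|^2$$
is nondecreasing after multiplication by an explicit weight. Since $\lambda-b$ is integrable, changing $\alpha$ changes this weight only by a bounded factor, and the weight matches the critical decay $s^{-m}e^{-s}$ for every $\alpha$. So if $w$ decays faster, the quantity is nonpositive for every $\alpha$, and $w=0$. The error terms that contain two derivatives of $g_2-g_1$ are absorbed into $Dw$ and are never estimated.

Monotone quantities of this kind go back to Kato's work on the reduced wave equation \cite{Kato}. The coupling of an elliptic equation for the Ricci tensor with an ordinary differential equation for the metric is that of \cite{Der}, which follows \cite{Biq,Kot-Wan}; we derive it again below. From Kotschwar we borrow the ideas of writing the worst error term as a divergence \cite{Kot-Ene} and of adding the unknowns of the ordinary differential equation to the energy \cite{Kot-Sho}. A related integration by parts on level sets occurs in \cite{Der-Sch}. What is new is the choice of the quantity, which reaches the critical rate in one step.

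\begin{rk}
We prove uniqueness only. The existence of a trace at infinity for $g_2-g_1$, established in \cite{Der-Sch}, is neither used nor recovered.
\end{rk}

Section \ref{sec-end} writes $\Delta_f$ along the level sets of $f$, and section \ref{sec-mon} proves the monotonicity formula. Theorems \ref{eigen} and \ref{main} are proved in sections \ref{sec-eig} and \ref{sec-main}. The soliton identities are collected in appendix \ref{app}.

\section{The weighted laplacian on a conical end}\label{sec-end}

We use $s:=f=r^2/4$ as radial coordinate in an adapted chart, and $s$ is always large. Then
$$g=u^{-1}ds^2+\gamma,\qquad u:=|\nabla s|^2=s-R,\qquad \partial_s=u^{-1}\nabla s,$$
where $\gamma$ is the metric of the level sets. Their unit normal is $\nu:=u^{1/2}\partial_s$.

We write $T=\cO(s^a)$ if $|\nabla^jT|=O(s^{a-j/2})$ for all $j\geq0$. Thus
$$\Rm(g)=\cO(s^{-1}),\quad u=s+\cO(s^{-1}),\quad ds=\cO(s^{1/2}),\quad \partial_s=\cO(s^{-1/2}).$$
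For a tensor $T$, put $T':=\nabla_{\partial_s}T$ and define $DT$ by
$$\nabla T=ds\otimes T'+u^{1/2}DT .$$
Then $DT$ is \emph{tangential}, meaning that it vanishes when $\partial_s$ is inserted in its first slot, and $|\nabla T|^2=u(|T'|^2+|DT|^2)$. For tangential $Q$, set $D^*Q:=-u^{-1}\Div(u^{1/2}Q)$, the divergence being taken in the first slot.

Finally, $(\cdot,\cdot)$ and $\|\cdot\|$ are the $L^2$ product and norm on the level set $\{s\}\times X$ for the measure $s^{-n/2}u^{1/2}d\mu_\gamma$. The total mass of this measure is bounded.

\begin{lemma}\label{lem-end}
Let $T$ be a smooth tensor and let $Q$ be tangential. Then
\begin{gather}
(DT,Q)=(T,D^*Q),\qquad \tfrac{d}{ds}\|T\|^2=2(T',T)+O(s^{-2})\|T\|^2,\label{ibp}\\
(DT)'+s^{-1}DT-D(T')=O(s^{-2})\big(|T|+|T'|+|DT|\big).\label{comm}
\end{gather}
Moreover, if $w:=s^\kappa T$ and $m:=n/2-2\kappa$, then
\begin{equation}\label{lap}
s^\kappa u^{-1}(\Delta_fT+\kappa T)=w''+\Big(1+\frac ms\Big)w'-D^*Dw+O(s^{-2})\big(|w|+|w'|\big).
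\end{equation}
\end{lemma}

\begin{proof}
We have $u\,d\mu_g=ds\,u^{1/2}d\mu_\gamma$. The vector field $u^{1/2}\langle Q,T\rangle$ is tangent to the level sets, and its divergence is $u\langle DT,Q\rangle-u\langle T,D^*Q\rangle$. Integrating between two arbitrary level sets gives the first identity in \eqref{ibp}. The second holds because the logarithmic derivative of $u\,d\mu_g$ along $\partial_s$ is $u^{-1}\Delta s=\frac n{2s}+O(s^{-2})$.

From $\nabla^2s=g/2+O(s^{-1})$ we get, for every unit vector $e\perp\nu$,
$$\frac{u'}{2u}=\frac1{2s}+O(s^{-2}),\qquad \nu'=O(s^{-2}),\qquad \nabla_e\partial_s=\frac e{2s}+O(s^{-2}).$$
Now $DT$ is $u^{-1/2}$ times the projection of $\nabla T$ orthogonally to $\nu$ in the first slot, and
\begin{equation}\label{ricci-id}
(\nabla T)'=\nabla(T')-\nabla_{\nabla\partial_s}T+O(s^{-3/2}|T|)
\end{equation}
by the Ricci identity. This gives \eqref{comm}: the factor $u^{-1/2}$ and the term $\nabla\partial_s$ each contribute $-\frac1{2s}DT$.

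Since $\Delta_fs=s+n/2$, the weighted divergence of $\nabla T=ds\otimes T'+u^{1/2}DT$ is
$$\Delta_fT=uT''+(s+n/2)T'-uD^*DT .$$
Substituting $T=s^{-\kappa}w$ yields \eqref{lap}.
\end{proof}

\section{A monotonicity formula for the weighted laplacian}\label{sec-mon}

Fix $m\in\mathbb R$ and put $b:=1+m/s$. Let $w$, $P$, $Y$ be smooth tensors, where $P$ is tangential and of the same type as $Dw$, and $Y$ may be a pair of tensors. With $N:=|w|+|w'|+|P|+|Y|$, we assume throughout this section that
\begin{align}
w''+bw'-D^*P&=O(s^{-2}N),\label{S1}\\
P'+s^{-1}P-D(w')&=O(s^{-2}N),\label{S2}\\
P-Dw&=O(s^{-2}|Y|),\label{S3}\\
Y'&=O\big(|w|+|w'|+|P|+s^{-1}|Y|\big).\label{S4}
\end{align}
For $\alpha\geq1$, let $q:=\alpha s^{-5/4}$, let $\lambda$ be the positive root of $\lambda(\lambda-b)=q$, and put $z:=w'+\lambda w$. Define
\begin{align*}
F&:=\|z\|^2+q\|w\|^2-\|P\|^2+\lambda s^{-11/4}\|Y\|^2,\\
\cQ&:=\lambda\|z\|^2+s^{-5/4}q\|w\|^2+s^{-1}\|P\|^2+\lambda^2s^{-11/4}\|Y\|^2 .
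\end{align*}

\begin{lemma}\label{lem-mon}
There is $s_1$, independent of $\alpha$, such that for $s\geq s_1$,
$$F'+\Big(2\lambda+\frac5{4s}+s^{-5/4}\Big)F\geq\frac12\cQ .$$
\end{lemma}

\begin{proof}
All constants in this proof are independent of $\alpha$. Take $s\geq1$ so large that $1/2\leq b\leq2$. From $\lambda^2=b\lambda+q$ and $(2\lambda-b)\lambda'=q'+b'\lambda$ we get
\begin{equation}\label{lam}
\lambda>b\geq\tfrac12,\qquad q\leq\lambda^2\leq4+2q\leq6s^{5/4}q,\qquad |\lambda'|\leq Cs^{-1}q^{1/2}\leq Cs^{-1}\lambda .
\end{equation}
Therefore
$$\|z\|+s^{-1/2}\|P\|+s^{-5/8}q^{1/2}\|w\|+s^{-5/4}\lambda\|w\|+s^{-11/8}\lambda\|Y\|\leq C\cQ^{1/2}.$$
As $w'=z-\lambda w$, this and \eqref{S4} give
$$\|N\|\leq Cs^{11/8}\cQ^{1/2},\qquad\|Y'\|\leq Cs^{5/4}\cQ^{1/2}.$$
In terms of $z$, equations \eqref{S1}--\eqref{S3} read
\begin{align*}
z'&=(\lambda-b)z-qw+D^*P+E_1,& E_1&=\lambda'w+O(s^{-2}N),\\
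P'&=Dz-(\lambda+s^{-1})P+E_2,& E_2&=O\big(s^{-2}(N+\lambda|Y|)\big).
\end{align*}
Hence $\|E_1\|\leq Cs^{-3/8}\cQ^{1/2}$ and $\|E_2\|\leq Cs^{-5/8}\cQ^{1/2}$, and so
$$|(z,E_1)|+|(P,E_2)|+\lambda s^{-11/4}|(Y,Y')|+|(\lambda s^{-11/4})'|\,\|Y\|^2\leq Cs^{-1/8}\cQ .$$

Now differentiate $F$ with \eqref{ibp}. The variation of the measure contributes $O(s^{-3/4})\cQ$. The two terms in $q(w,z)$ cancel, and so do $(z,D^*P)$ and $(P,Dz)$. What remains is
$$F'+2\lambda F=(4\lambda-2b)\|z\|^2-\frac{5}{4s}q\|w\|^2+\frac2s\|P\|^2+2\lambda^2s^{-11/4}\|Y\|^2+O(s^{-1/8})\cQ .$$
After adding $(\frac5{4s}+s^{-5/4})F$, the right-hand side is at least
$$2\lambda\|z\|^2+s^{-5/4}q\|w\|^2+\Big(\frac3{4s}-s^{-5/4}\Big)\|P\|^2+2\lambda^2s^{-11/4}\|Y\|^2-Cs^{-1/8}\cQ,$$
which is at least $\cQ/2$ for $s$ large.
\end{proof}

\begin{prop}\label{prop-van}
Assume in addition that, as $s\to+\infty$,
\begin{gather}
\|w\|+\|w'\|+\|Y\|=O(e^{-(1-\delta)s})\quad\text{for every }\delta>0,\label{rough}\\
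\|w\|\leq C\big(\|P\|+s^{-2}\|Y\|\big)+o(s^{-m}e^{-s}).\label{sharp}
\end{gather}
Then $w=0$ and $Y=0$ for $s\geq s_1$.
\end{prop}

\begin{proof}
Fix $\alpha$; constants may now depend on it. Let $\phi$ be a primitive of $2\lambda+\frac5{4s}+s^{-5/4}$ and put $G:=e^\phi F$. By lemma \ref{lem-mon}, $G'\geq\frac12e^\phi\cQ\geq0$ on $[s_1,+\infty)$.

Since $0<\lambda-b\leq2q$ is integrable, $e^\phi$ is comparable to $s^{2m+5/4}e^{2s}$. Thus \eqref{rough} gives $G\leq Ce^{s/8}$. Also, since $q\to0$, \eqref{sharp} gives $q\|w\|^2\leq\|P\|^2+\cQ+o(e^{-\phi})$ for large $s$. It follows that
$$F\leq2\cQ+q\|w\|^2-\|P\|^2\leq3\cQ+o(e^{-\phi}),\qquad\text{so}\qquad G'\geq\tfrac16G-o(1).$$
If $G$ were positive at some point of $[s_1,+\infty)$, it would stay above a positive constant afterwards. Then $G'\geq G/7$ for large $s$, which contradicts $G\leq Ce^{s/8}$.

So $F\leq0$ on $[s_1,+\infty)$ for every $\alpha\geq1$. In particular,
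$$q\|w\|^2+\lambda s^{-11/4}\|Y\|^2\leq\|P\|^2 .$$
The tensors $w$, $P$, $Y$ do not depend on $\alpha$. Fix $s$ and let $\alpha\to+\infty$, so that $q$ and $\lambda$ tend to $+\infty$.
\end{proof}

\section{Proof of theorem \ref{eigen}}\label{sec-eig}

Take $w:=s^\kappa T$, $m:=n/2-2\kappa$, $P:=Dw$ and $Y:=0$. Lemma \ref{lem-end} gives \eqref{S1}--\eqref{S4}, and the decay assumption gives \eqref{sharp}. On a ball of radius $s^{-1/2}$ rescaled to unit size, $T$ satisfies $|\Delta T|\leq C(|T|+|\nabla T|)$, and $s$ varies by a bounded amount. The interior gradient estimate therefore gives \eqref{rough}. By proposition \ref{prop-van}, $T$ vanishes near infinity. It then vanishes everywhere by Aronszajn's theorem \cite{Aro}: on a connected manifold, a solution of $|\Delta T|\leq C(|T|+|\nabla T|)$, with $C$ locally bounded, is zero if it is zero on a nonempty open set. \qed

\section{Proof of theorem \ref{main}}\label{sec-main}

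Write $g_i=u_i^{-1}ds^2+\gamma_i$, with curvatures $\Ric_i$ and $R_i$. Norms and derivatives refer to $g:=g_1$ unless otherwise indicated. Set
$$H:=g_2-g_1,\qquad h:=\Ric_2-\Ric_1,\qquad w:=sh,\qquad Y:=(s^2H,\ s^{3/2}\nabla H),\qquad m:=\frac n2-2.$$
The cones are the same, so $H=\cO(s^{-1})$. We check the assumptions of proposition \ref{prop-van}.

\subsection{The system}

\begin{prop}\label{prop-sys}
There is a tangential tensor $P$ for which \eqref{S1}--\eqref{S4} hold.
\end{prop}

\begin{proof}
Subtract the identities \eqref{lie} for $g_1$ and $g_2$. As $\nabla\partial_s=\cO(s^{-1})$, we obtain
$$H'=\cO(s^{-1})\ast H+\cO(s^{-1})\ast h .$$
Differentiating this and using \eqref{ricci-id} gives
$$|(\nabla H)'|\leq Cs^{-1}(|\nabla H|+|\nabla h|)+Cs^{-3/2}(|H|+|h|).$$
Since $s^{1/2}|\nabla h|\leq C(|w|+|w'|+|Dw|)$, these two relations imply
\begin{equation}\label{ode}
|Y'|\leq C\big(|w|+|w'|+|Dw|+s^{-1}|Y|\big).
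\end{equation}

Next, subtract the equations \eqref{eq-ric} for $g_1$ and $g_2$. This gives
$$\Delta_fh+h+2\Rm(g_1)\ast h=(\Delta_{g_1,f}-\Delta_{g_2,f})\Ric_2+2\big(\Rm(g_1)\ast\Ric_2-\Rm(g_2)\ast\Ric_2\big).$$
The inverse metrics differ by $\cO(1)\ast H$ and the connections differ by $\cO(1)\ast\nabla H$, while $\Ric_2=\cO(s^{-1})$ and $df=\cO(s^{1/2})$. Hence
\begin{equation}\label{pde}
\Delta_fh+h=\cO(s^{-1})\ast\nabla^2H+O\big(s^{-1/2}|\nabla H|+s^{-1}|H|+s^{-1}|h|\big).
\end{equation}
Multiply \eqref{pde} by $s/u$. The last term becomes $O(s^{-2})(|Y|+|w|)$. In the first term on the right, substitute $\nabla^2H=ds\otimes(\nabla H)'+u^{1/2}D\nabla H$. The normal part contributes
$$O\big(s^{-1/2}|(\nabla H)'|\big)=O(s^{-2})(|Y|+|Y'|).$$
In an orthonormal frame, the tangential part has the form $\sum_aK_a(D_a\nabla H)$, where $K=\cO(s^{-1/2})$ is a tangential one-form whose values are linear maps from $3$-tensors to $2$-tensors. Put $Z_a:=K_a(\nabla H)$. Then $Z$ is tangential, $Z=\cO(s^{-2})\ast Y$, and the Leibniz rule gives
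$$\sum_aK_a(D_a\nabla H)=-D^*Z+O(s^{-3/2}|\nabla H|).$$

Define $P:=Dw-Z$. Then \eqref{S3} holds, and \eqref{ode} becomes \eqref{S4}. The computation above and \eqref{lap}, with $\kappa=1$, give \eqref{S1}. Finally $|Z'|+|Z|\leq Cs^{-2}(|Y|+|Y'|)\leq Cs^{-2}N$, so \eqref{S2} follows from \eqref{comm}.
\end{proof}

\subsection{A priori decay}

Let $\varepsilon(s):=s^{1-n/2}e^{-s}$, so that \eqref{hyp} reads $h^\top=o(\varepsilon)$. Let $\rho:=R_2-R_1=u_1-u_2$.

\begin{lemma}\label{lem-dec}
Uniformly on $X$, one has $|H|+|\rho|+|\rho'|=o(\varepsilon)$.
\end{lemma}

\begin{proof}
We work along a radial line. The function $k:=|s^{-1}(\gamma_2-\gamma_1)|_{g_X}$ is locally Lipschitz and comparable to $|H^\top|$. Subtracting the identities \eqref{radial} for the two metrics gives, almost everywhere,
\begin{equation}\label{odes}
|k'|\leq C\big(s^{-2}k+s^{-2}|\rho|+s^{-1}|h^\top|\big),\qquad|\rho'+2\rho|\leq C\big(s^{-1}k+|h^\top|\big).
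\end{equation}
Hence $\psi:=k-s^{-1}|\rho|$ satisfies, for large $s$,
$$\psi'\geq-Cs^{-2}k+s^{-1}|\rho|-C|h^\top|\geq-Cs^{-2}\psi-C|h^\top| .$$
Since $\psi\to0$, integration from infinity gives $k\leq s^{-1}|\rho|+o(\varepsilon)$. The second inequality in \eqref{odes} then gives $|\rho|'\leq-\frac32|\rho|+o(\varepsilon)$. As $\varepsilon'/\varepsilon\to-1$, integration from a fixed level gives $\rho=o(\varepsilon)$. Therefore $k=o(\varepsilon)$, and $\rho'=o(\varepsilon)$ by \eqref{odes}. To conclude, note that $H=H^\top+\rho\,(u_1u_2)^{-1}ds^2$.
\end{proof}

\subsection{Final step of the proof}

All derivatives of $H$ are bounded, and unit balls in the end have uniformly bounded geometry. The standard interpolation inequality thus gives
$$|\nabla^jH|(p)\leq C_{j,l}\Big(\sup_{B(p,1)}|H|\Big)^{1-j/l},\qquad j<l.$$
On $B(p,1)$ the function $s$ varies by $O(s^{1/2})$. So lemma \ref{lem-dec} implies $\nabla^jH=O(e^{-(1-\delta)s})$ for all $j\geq0$ and $\delta>0$. As $|h|+|\nabla h|\leq C\sum_{j\leq3}|\nabla^jH|$, this proves \eqref{rough}.

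For \eqref{sharp} we must bound the normal components of $h$. By \eqref{ids}, $2u_i\Ric_i(\partial_s,\cdot)=-dR_i$, so
$$h(\partial_s,\cdot)=-\frac{d\rho}{2u_1}-\frac{\rho\,dR_2}{2u_1u_2},\qquad |h(\nu,\cdot)|\leq C\big(|\rho|+|\rho'|+|D\rho|\big).$$
Moreover $\rho=\tr_gh+\cO(s^{-1})\ast H$, whence $s|D\rho|\leq C(|Dw|+s^{-2}|Y|)$. Combining this with \eqref{hyp}, lemma \ref{lem-dec} and \eqref{S3}, we find
$$|w|\leq C\big(|P|+s^{-2}|Y|\big)+o(s\varepsilon).$$
Since $s\varepsilon=s^{-m}e^{-s}$, this gives \eqref{sharp}. By proposition \ref{prop-van}, $Y=0$ for $s\geq s_1$. Thus $g_1=g_2$ there. \qed

\appendix

\section{Soliton equations}\label{app}

Every expander, normalized as in the introduction, satisfies the following classical identities \cite[Chapter 1]{Chow}:
\begin{gather}
\Delta f=R+\frac n2,\qquad|\nabla f|^2+R=f,\qquad dR+2\Ric(\nabla f,\cdot)=0,\label{ids}\\
\Delta_f\Ric+\Ric+2\Rm\ast\Ric=0 .\label{eq-ric}
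\end{gather}
In \eqref{eq-ric}, $\Rm\ast$ is the usual action of the curvature on symmetric $2$-tensors.

In an adapted chart, put $A:=g+2\Ric=2\nabla^2s$. Since $\partial_s=u^{-1}\nabla s$, we have $\partial_s\gamma=u^{-1}A^\top$ and $\partial_su=A(\nu,\nu)$. Equivalently, the Lie derivative of $g$ is
\begin{equation}\label{lie}
\mathcal L_{\partial_s}g=g(\partial_s,\partial_s)\,\big(A^\top-A(\partial_s,\partial_s)\,ds^2\big).
\end{equation}
The projection $\top$ depends only on the product structure of the chart, so it is the same for $g_1$ and $g_2$. Using $u=s-R$ and $R=\Ric(\nu,\nu)+\tr_\gamma\Ric^\top$, the same two equations can be written
\begin{equation}\label{radial}
\partial_s(s^{-1}\gamma)=\frac{R\,s^{-1}\gamma+2\Ric^\top}{su},\qquad\partial_sR+2R=2\tr_\gamma\Ric^\top .
\end{equation}

\end{document}
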